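\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Sharp growth for degenerate and singular obstacle problems]{Sharp growth at the free boundary for degenerate and singular obstacle problems with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Obstacle problem, degenerate and singular elliptic equations, measurable coefficients.}
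\subjclass[2020]{35R35, 35J70, 35J75}

\begin{abstract}
We determine how fast a solution of
\[
\min\left\{f-|Du|^\gamma F(x,D^2u),\,u-\phi\right\}=0
\]
can leave the obstacle $\phi$. Here $\gamma>-1$ is arbitrary, and $F$ is only required to lie between the Pucci operators: it need not be convex, nor continuous in $x$. We prove a scale invariant estimate at contact points, for any continuous obstacle and for $f\in L^q$, where $q$ may be smaller than the dimension $n$. Each term of the estimate is attained. For $q>n$ it gives $C^{1,\alpha}$ regularity at the free boundary with the optimal exponent $\alpha=\min\{\beta,\frac{1-n/q}{1+\gamma^+}\}$, under a one-sided $C^{1,\beta}$ condition on $\phi$. For sources in Morrey spaces we obtain the corresponding result for every $q$ above the exponent of the uniformly elliptic theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and aims}

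A player who may stop a controlled diffusion at any time and collect a reward $\phi$ has a value function that solves an obstacle problem. In such models the coefficients are often discontinuous, a second player makes the operator non-convex, and the reward may have corners. This paper concerns the problem
\begin{equation}\label{prob}
\min\left\{f-|Du|^\gamma F(x,D^2u),\,u-\phi\right\}=0\quad\text{in }\Omega\subset\R^n,\quad n\ge2,
\end{equation}
in which the diffusion also degenerates ($\gamma>0$) or blows up ($-1<\gamma<0$) at critical points of $u$.

The study of \eqref{prob} was started by da Silva and Vivas. Their main theorem \cite[Theorem 1.3]{DSV1} assumes that $\gamma\ge0$, that $F=F(X)$ is convex or concave, that $f$ is bounded and that $\phi\in C^{1,\beta}$. It states that, at a free boundary point $x_0$,
\begin{equation}\label{old}
\sup_{B_r(x_0)}|u(x)-u(x_0)-Du(x_0)\cdot(x-x_0)|\le Cr^{1+\min\{\beta,\frac1{1+\gamma}\}}.
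\end{equation}
The singular range is left open there. In \cite{DSV2} they obtain \eqref{old} for a related problem, with convex or concave operators that have continuous coefficients. The model for both results is the theorem of Andersson, Lindgren and Shahgholian \cite{ALS} for the $p$-Laplacian. When $\gamma=0$, growth estimates follow from the Harnack inequality by an argument of Caffarelli and Kinderlehrer \cite{CK,C98}; see \cite{BT} for non-divergence operators with rough coefficients.

Without an obstacle, interior $C^{1,\alpha}$ estimates are due to Imbert and Silvestre \cite{IS13}, and the sharp exponent to Ara\'ujo, Ricarte and Teixeira \cite{ART}. They have recently been extended to $f\in L^q$ with $q>n$; see Kim and Lee \cite{KL} and Wang, Yin and Zhuang \cite{WYZ}. These estimates need constant or slowly oscillating coefficients, and their exponent is limited by the regularity of solutions of $F(D^2u)=0$.

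We show that no such limitation exists on the contact set. Our only hypothesis on the Borel function $F$ is
\begin{equation}\label{ell}
\Mm(X)\le F(x,X)\le\Mp(X),
\end{equation}
where $\Mm(X)=\lambda\operatorname{tr}X^+-\Lambda\operatorname{tr}X^-$ and $\Mp(X)=-\Mm(-X)$ are the Pucci operators, with $0<\lambda\le\Lambda$. The obstacle is assumed continuous.

\subsection{Rough operators and the difficulties they cause}

Under \eqref{ell}, solutions may be merely H\"older continuous away from the contact set, with a small exponent \cite{Saf87}. So one cannot argue, as in \cite{DSV1}, that the equation is uniformly elliptic near a point where $Du\neq0$. Instead we use a Harnack inequality for $u-\ell$ whose constants do not depend on the affine function $\ell$.

For $\gamma\ge0$ and continuous $f$, a weak Harnack inequality of this kind is proved in \cite[Section 3]{KL}, by combining the sliding methods of Imbert and Silvestre \cite{IS16} and of Savin \cite{Sav}. These methods rest on the area formula and produce the $L^n$ norm of $f$. Another way to remove the source, used in \cite{CCKS,WYZ}, is to add to the test function a \emph{corrector} $h$ with $\Mm(D^2h)\ge|f|$. For $q\le n$, however, $Dh$ is unbounded and may cancel the gradient of the test function. The degenerate equation gives no information where this happens.

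Our main tool, Lemma \ref{onesided}, is a corrector that is almost monotone in a prescribed direction. Its gradient is still unbounded, but it cannot cause this cancellation.

\subsection{The main results}

We write $\gamma^\pm=\max\{\pm\gamma,0\}$ and
\[
\av{f}{q,B}=\Big(\frac1{|B|}\int_B|f|^q\Big)^{1/q},\qquad \tau=\frac{(n-1)\lambda}{\Lambda}.
\]
Let $q_0=q_0(n,\Lambda/\lambda)\in[n/2,n)$ be the exponent above which the uniformly elliptic $L^q$ theory holds (Theorem \ref{linear}). Put
\[
q_*=\max\Big\{q_0,\ n-1,\ n-\frac\tau2\Big\},
\]
and define $q_\gamma$ by
\[
q_\gamma=q_*\quad\text{if }\gamma>0,\qquad
\frac n{q_\gamma}-1=(1+\gamma)\Big(\frac n{q_0}-1\Big)\quad\text{if }-1<\gamma\le0.
\]
In all cases $q_\gamma<n$. Solutions are understood in the viscosity sense of Definition \ref{sol}. Constants are \emph{universal} if they depend only on $n,\lambda,\Lambda$ and on the exponents in the hypotheses.

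\begin{thm}[{\bf Sharp growth at contact points}]\label{main}
Let $\gamma>-1$, $q_\gamma<q<\infty$ and $f\in L^q(\Omega)$. Let $u$ solve \eqref{prob}, with $F$ as in \eqref{ell}. If $u(x_0)=\phi(x_0)$ and $B_{4r}(x_0)\Subset\Omega$, then every affine function $\ell$ satisfies
\begin{equation}\label{est}
\sup_{B_{r/2}(x_0)}|u-\ell|\le C\left(\sup_{B_{4r}(x_0)}|\phi-\ell|+\frac{rN}{\big(|D\ell|+N^{\frac1{1+\gamma}}\big)^{\gamma}}\right).
\end{equation}
Here $N=r\av{f}{q,B_{4r}(x_0)}$, the constant $C$ is universal, and the last term is zero if $N=0$.
\end{thm}

If the source is measured by a potential, the whole range of the uniformly elliptic theory is available for every $\gamma$.

\begin{thm}[{\bf The range $q>q_0$}]\label{potential}
For all $\gamma>-1$ and $q_0<q<\infty$, estimate \eqref{est} holds with $N$ replaced by
\[
N^*=\sup_{y\in\R^n}\int_0^r\av{f\chi_{B_{4r}(x_0)}}{q,B_\rho(y)}\,d\rho,
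\]
whenever this number is finite.
\end{thm}

We next state the resulting form of \eqref{old}. Let $\beta,\vartheta\in(0,1]$. We ask that for each $y\in\Omega$ there be an affine function $\ell_y$ with
\begin{equation}\label{semi}
\ell_y(y)=\phi(y),\qquad \phi(x)\ge\ell_y(x)-L|x-y|^{1+\beta}\quad\text{in }\Omega.
\end{equation}
On a ball this holds for $C^{1,\beta}$ functions and for finite maxima of them, so $\phi$ may have corners. Extending $f$ by zero, we also ask that
\begin{equation}\label{morrey}
\av{f}{q,B_\rho(y)}\le A\rho^{\vartheta-1}\quad\text{for all balls }B_\rho(y).
\end{equation}
Bounded sources satisfy this with $\vartheta=1$. Sources in $L^q$, $q>n$, satisfy it with $\vartheta=1-n/q$.

\begin{cor}[{\bf Optimal $C^{1,\alpha}$ regularity}]\label{c1a}
Let $\gamma>-1$ and $q_0<q<\infty$, and assume \eqref{ell}, \eqref{semi} and \eqref{morrey}. Then a solution $u$ of \eqref{prob} is differentiable at every contact point $x_0$, with tangent plane $\ell_{x_0}$. If $\gamma\ge0$ and $B_{64r}(x_0)\Subset\Omega$, then
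\[
\sup_{B_r(x_0)}\big(|u-\ell_{x_0}|+|u-\phi|\big)\le CLr^{1+\beta}+Cr\min\Big\{(Ar^\vartheta)^{\frac1{1+\gamma}},\ \frac{Ar^\vartheta}{|Du(x_0)|^{\gamma}}\Big\},
\]
with $C$ universal. For $\gamma<0$ the same holds with the maximum in place of the minimum. In particular, $u$ is $C^{1,\alpha}$ at free boundary points, with
\[
\alpha=\min\Big\{\beta,\frac{\vartheta}{1+\gamma^+}\Big\}.
\]
\end{cor}

Thus \eqref{old} holds for every operator satisfying \eqref{ell}. If $f$ is bounded and $\phi$ is semiconvex, the growth is at most quadratic wherever $Du(x_0)\ne0$, and at all contact points when $\gamma\le0$.

\begin{cor}[{\bf Critical and subcritical sources}]\label{low}
Let $u$ and $x_0$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $q=n$ and $\phi$ is differentiable at $x_0$, then so is $u$, and $Du(x_0)=D\phi(x_0)$.
\item If $q_\gamma<q<n$ and $\phi$ is $C^{0,\beta}$ at $x_0$, then $u$ is $C^{0,\alpha}$ at $x_0$, with $\alpha=\min\{\beta,\frac{2+\gamma-n/q}{1+\gamma}\}$.
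\end{enumerate}
\end{cor}

In the degenerate case the power structure is not needed.

\begin{thm}[{\bf Arbitrary degeneracy laws}]\label{law}
In \eqref{prob}, replace $|Du|^\gamma$ by $\sigma(|Du|)$, where $\sigma\ge0$ is continuous and nondecreasing. Let $q_*<q<\infty$, and let $x_0,r,\ell,N$ be as in Theorem \ref{main}. If $t>0$ and $t\,\sigma(\max\{t,|D\ell|/2\})>N$, then
\[
\sup_{B_{r/2}(x_0)}|u-\ell|\le C\Big(\sup_{B_{4r}(x_0)}|\phi-\ell|+rt\Big),
\]
with $C=C(n,\lambda,\Lambda,q)$. The same holds for $q_0<q<\infty$ with $N^*$ in place of $N$.
\end{thm}

\begin{rem}[{\bf What is optimal and what is not settled}]\label{opt}
The examples in Subsection \ref{examples} show that both terms in \eqref{est} are attained, and that the exponents in the corollaries are optimal for $L^q$ sources. They also show that Theorem \ref{potential} fails if $n/q-1>\tau$, and that Theorem \ref{main} fails if $n/q-1>\tau\min\{1,1+\gamma\}$.

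Suppose that $q_0=n/(1+\tau)$. This is true for $n=2$ by \cite{AIM}; for sharp exponents in higher dimensions see Chen, Trudinger and Wang \cite{CTW}. Then, endpoints apart, the range of $q$ is optimal in Theorem \ref{potential} for every $\gamma$, and in Theorem \ref{main} for $\gamma\le0$. For $\gamma>0$ and $q_0<q\le q_*$ we prove \eqref{est} only with $N^*$. We do not decide whether it holds there with $N$.
\end{rem}

Section \ref{sec2} fixes the notion of solution and constructs the correctors. Section \ref{sec3} contains the Harnack inequality, the proofs of the results above, and the examples. The results quoted from the literature are stated in the Appendix.

\section{Viscosity solutions and correctors}\label{sec2}

We say that $\varphi$ \emph{touches $u$ from below} at $\bar x$ if $u-\varphi$ has a local minimum there. We use repeatedly that $\Mm$ is concave and superadditive. The Hardy--Littlewood maximal operator is denoted by $\mathsf M$.

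\begin{defi}[{\bf Solutions}]\label{sol}
Let $\mathcal G[\varphi]=|D\varphi|^{\gamma^+}F(x,D^2\varphi)-|D\varphi|^{\gamma^-}f$. A function $u\in C(\Omega)$ solves \eqref{prob} if $u\ge\phi$, $\mathcal G[u]\le0$ in $\Omega$, and $\mathcal G[u]\ge0$ in $\{u>\phi\}$. The inequality $\mathcal G[u]\le0$ may be taken in either of two senses.
\begin{enumerate}
\item The source $f$ is continuous, and $\mathcal G[\varphi](\bar x)\le0$ whenever $\varphi\in C^2$ touches $u$ from below at $\bar x$.
\item As in \cite{CCKS}, $\operatorname{ess\,liminf}_{x\to\bar x}\mathcal G[\varphi]\le0$ whenever $\varphi\in W^{2,s}_{\rm loc}$ touches $u$ from below at $\bar x$.
\end{enumerate}
The opposite inequality is defined symmetrically. In Theorem \ref{law} we use $\mathcal G[\varphi]=\sigma(|D\varphi|)F(x,D^2\varphi)-f$.

We take $s=q$, with one exception. In Theorem \ref{main} and Corollary \ref{low}, if $\gamma\le0$ and $q\le n$, we fix any $s\in(q_0,n)$ such that
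\begin{equation}\label{sdef}
\frac nq-1\le(1+\gamma)\Big(\frac ns-1\Big).
\end{equation}
Such an $s$ exists because $q>q_\gamma$.
\end{defi}

Apart from $u\ge\phi$, the proofs use only the inequalities
\begin{equation}\label{extremal}
\begin{aligned}
|Du|^{\gamma^+}\Mm(D^2u)&\le|f|\,|Du|^{\gamma^-}&&\text{in }\Omega,\\
|Du|^{\gamma^+}\Mp(D^2u)&\ge-|f|\,|Du|^{\gamma^-}&&\text{in }\{u>\phi\},
\end{aligned}
\end{equation}
or their analogues with $\sigma$. In them $|f|$ may be replaced by any larger function. Hence the results also cover the problem of \cite{DSV2}, whose source is $f\chi_{\{u>\phi\}}$.

After normalization we shall meet the following classes. For a function $g$ on $B_4$, extended by zero, put
\[
[g]_s=\sup_y\int_0^1\av{g}{s,B_\rho(y)}\,d\rho .
\]
Note that $\|g\|_{L^s}\le C[g]_s$.

\begin{defi}[{\bf Normalized supersolutions}]\label{class}
Let $\eps>0$. Fix one of the following three settings for an exponent $s$ and functions $g,b\ge0$ on $B_4$:
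\begin{itemize}
\item[(A)] $q_*<s<\infty$, $b=0$ and $\|g\|_{L^s}\le\eps$;
\item[(B)] $q_0<s<\infty$ and $[g]_s+[b]_s\le\eps$;
\item[(C)] $q_0<s<n$ and $\|g\|_{L^s}+\|b\|_{L^n}\le\eps$.
\end{itemize}
Let $U\subset B_4$ be open. A continuous function $v$ belongs to $\cS_\eps(U)$ if there are such $g,b$ and a vector $p\in\R^n$ with the following property. No $\varphi$, of class $W^{2,s}$ near a point $\bar x\in U$, touches $v$ from below at $\bar x$ and satisfies, a.e.\ near $\bar x$,
\begin{align}
\Mm(D^2\varphi)&\ge g+2b|D\varphi|+\eta,\label{T1}\\
(D\varphi+p)\cdot e&\ge\max\{1,|p|/2\}+\eta\label{T2}
\end{align}
for some constant $\eta>0$ and some fixed unit vector $e$. In setting (C), condition \eqref{T2} is omitted and we take $p=0$.
\end{defi}

These classes are preserved by the rescaling
\begin{equation}\label{scale}
v\mapsto\frac{v(y+r\,\cdot)+c}{m},\qquad 0<r\le1\le m,\quad B_{4r}(y)\subset B_4,\quad c\in\R.
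\end{equation}
Indeed, the data become $r^2m^{-1}g(y+r\,\cdot)$, $rb(y+r\,\cdot)$ and $rp/m$. None of the norms increases, because $s>n/2$. Condition \eqref{T2} for the new function implies it for the old one, because $m/r\ge1$.

The next lemma lets us treat both senses of Definition \ref{sol} at once.

\begin{lem}\label{moll}
Let $g,b$ be as in Definition \ref{class} and continuous in $B_4$, with $b\equiv0$ or $b>0$. Suppose that $\Mm(D^2\varphi)\le g+b|D\varphi|$ at each point of $U$ where a $C^2$ function $\varphi$ touches $v$ from below with $|D\varphi+p|\ge\max\{1,|p|/2\}$ (with any gradient, in setting {\rm(C)}). Then $v\in\cS_\eps(U)$.
\end{lem}

\begin{proof}
Suppose that $\varphi\in W^{2,s}$ violates Definition \ref{class} at $\bar x$. Near $\bar x$ we then have
\[
\Mm(D^2\varphi)\ge g(\bar x)+\tfrac32b(\bar x)|D\varphi|+\eta/2\quad\text{a.e.}
\]
This inequality and \eqref{T2} define closed convex sets of pairs $(D\varphi,D^2\varphi)$. They therefore hold for the mollifications $\varphi_j$, which converge uniformly to $\varphi$. The functions $\varphi_j-|x-\bar x|^4$ touch $v$ from below at points $x_j\to\bar x$. For large $j$ this contradicts the hypothesis.
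\end{proof}

Our first corrector is Lipschitz continuous. The lemma is a case of the potential estimate of \cite{DKM}, and we recall its short proof.

\begin{lem}[{\bf Lipschitz correctors}]\label{lip}
Let $q_0<s<\infty$, $g\ge0$ and $[g]_s<\infty$. There is $h\in W^{2,s}(B_4)$ with $\Mm(D^2h)=g$ and $|h|+|Dh|\le C[g]_s$ a.e.\ in $B_4$.
\end{lem}

\begin{proof}
Take $h$ from Theorem \ref{linear}(2) in $B_6$, so that $|h|\le C[g]_s$. For $y\in B_4$ and $\rho\le1$ let
\[
E(\rho)=\rho^{-1}\inf_{\ell\text{ affine}}\ \sup_{B_\rho(y)}|h-\ell|.
\]
Solve $\Mm(D^2w)=0$ in $B_\rho(y)$ with $w=h$ on the boundary. Theorem \ref{linear}(1) gives $|h-w|\le C\rho^2\av g{s,B_\rho(y)}$. By Theorem \ref{EK}, for $\theta\le1/2$,
\[
E(\theta\rho)\le C\theta E(\rho)+C\theta^{-1}\rho\av g{s,B_\rho(y)}.
\]
Fix $\theta$ with $C\theta\le1/2$. Summing gives $\sum_jE(\theta^j)\le C[g]_s$. Hence the best affine approximations at the scales $\theta^j$ have slopes at most $C[g]_s$. It follows that $|h(x)-h(y)|\le C[g]_s|x-y|$ for $|x-y|<1$.
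\end{proof}

For a general source in $L^q$ with $q\le n$ we only ask for a one-sided gradient bound.

\begin{lem}[{\bf One-sided correctors}]\label{onesided}
Let $q_*<q<\infty$. There are universal constants $R>1$, $c_0\in(0,1)$ and $C$ with the following property. Let $e$ be a unit vector, let $g\ge0$ vanish outside $B_1$, and let $\|g\|_{L^q}\le1$. Then there is $h\in W^{2,q}(\R^n)$, supported in $B_R$, such that $\|h\|_{W^{2,q}}\le C$ and, almost everywhere,
\[
\Mm(D^2h)\ge g-C,\qquad Dh\cdot e'\ge-C\quad\text{whenever }|e'-e|\le c_0.
\]
\end{lem}

\begin{proof}
Since $q>q_*$, we can fix $\delta$, and then $t\in(1,q)$ and $\theta\in(0,1)$, such that
\begin{equation}\label{param}
\max\{0,n-q\}<\delta<\min\{1,\tau/2\},\qquad\theta(t-1)>n-1-\delta.
\end{equation}

\emph{Step 1: a corrector without the gradient bound.}
Solve $\Mm(D^2w)=g$ in $B_4$ by Theorem \ref{linear}(2). Then $|w|\le C$, and Theorem \ref{EK} gives $|Dw|\le C$ in $B_3\setminus B_2$. Multiply $w$ by a nonnegative cutoff that equals $1$ in $B_2$ and is supported in $B_3$. The product $h_0$ satisfies
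\[
\|h_0\|_{W^{2,q}}\le C,\qquad\Mm(D^2h_0)\ge g-C.
\]

\emph{Step 2: monotone subsolutions.}
For $r>0$ and a small $\kappa>0$, set
\begin{gather*}
\varrho=(r^2+|x|^2)^{1/2},\qquad Z=\varrho+(1-\kappa)\,e\cdot x,\\
k_r=Z^{1-\delta}+2\kappa^{1-\delta}(e\cdot x)\varrho^{-\delta}.
\end{gather*}
With $y=x/\varrho$ we have $DZ=y+(1-\kappa)e$ and $D^2Z=(I-y\otimes y)/\varrho$. Moreover $\kappa\varrho\le Z\le2\varrho$ and $|DZ|^2\le2Z/\varrho$. Therefore
\[
\Mm(D^2Z^{1-\delta})\ge(1-\delta)Z^{-\delta}\,\frac{(n-1)\lambda-2\delta\Lambda}{\varrho}\ge c\varrho^{-1-\delta},
\]
where $c>0$ does not depend on $\kappa$. The Hessian of the second term of $k_r$ is $O(\kappa^{1-\delta}\varrho^{-1-\delta})$. We fix a universal $\kappa$ so small that $\Mm(D^2k_r)\ge0$.

Since $\partial_eZ\ge-\kappa$ and $Z\ge\kappa\varrho$, we have $\partial_eZ^{1-\delta}\ge-(1-\delta)\kappa^{1-\delta}\varrho^{-\delta}$. Also $\partial_e\big((e\cdot x)\varrho^{-\delta}\big)\ge(1-\delta)\varrho^{-\delta}$. Thus $\partial_ek_r\ge(1-\delta)\kappa^{1-\delta}\varrho^{-\delta}$. For a small universal $c_0$ we conclude that
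\begin{equation}\label{profile}
\Mm(D^2k_r)\ge0,\qquad |D^jk_r|\le C\varrho^{1-\delta-j},\qquad Dk_r\cdot e'\ge c\varrho^{-\delta}
\end{equation}
for $j=0,1,2$ and $|e'-e|\le c_0$.

\emph{Step 3: where to place them.}
All cubes below are dyadic subcubes of $Q_0=[-4,4)^n$, and inclusions allow equality. A cube $Q$ has side $r_Q$ and center $x_Q$, and we put $H_Q=\av{D^2h_0}{t,Q}$. Call a cube $P$ \emph{principal} if
\begin{equation}\label{principal}
r_P^\theta H_P\ge r_Q^\theta H_Q\quad\text{for all }Q\supset P.
\end{equation}
The letter $P$ is reserved for principal cubes. If $P$ is the smallest principal cube containing a given $Q$, then $r_Q^\theta H_Q\le r_P^\theta H_P$, that is,
\[
r_QH_Q\le(r_Q/r_P)^{1-\theta}r_PH_P.
\]
The mean of $Dh_0$ over $Q_0$ is zero. So the Poincar\'e inequality and the Lebesgue differentiation theorem give
\begin{equation}\label{gradh0}
|Dh_0|\le C\sum_Qr_QH_Q\chi_Q\le C\sum_Pr_PH_P\chi_P\quad\text{a.e.}
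\end{equation}
Define
\[
c_P=r_P^{1+\delta}H_P,\qquad k(x)=\sum_Pc_P\,k_{r_P}(x-x_P).
\]

We claim that, for every cube $Q$,
\begin{equation}\label{packing}
a_Q:=r_Q^{-1-\delta}\sum_{P\subset Q}c_P\le CH_Q.
\end{equation}
We may assume $H_Q>0$. Consider the cubes $P\subset Q$ with $r_P=2^{-j}r_Q$. They satisfy $H_P\ge2^{j\theta}H_Q$ and $\sum H_P^t\le2^{jn}H_Q^t$. Hence $\sum H_P\le2^{j(n-\theta(t-1))}H_Q$, and their contribution to $a_Q$ is at most $2^{j(n-1-\delta-\theta(t-1))}H_Q$. By \eqref{param} we can sum over $j\ge0$, which proves \eqref{packing}.

In particular $\sum_Pc_P\le C$. The series for $k$ thus converges locally uniformly. On bounded sets outside $3Q_0$ it converges in $C^2$, with uniform bounds.

\emph{Step 4: the Hessian of the sum.}
The computation here is a variant of the dyadic proof of Wolff's inequality \cite{HW}. Given $x\in3Q_0$ and $P$, the smallest $Q\supset P$ with $x\in3Q$ has $r_Q\le2(r_P+|x-x_P|)$. Hence \eqref{profile} gives
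\[
\sum_Pc_P|D^2k_{r_P}(x-x_P)|\le C\sum_Qa_Q\chi_{3Q}(x)\quad\text{in }3Q_0.
\]
For $\psi\ge0$ we have $\int_{3Q}\psi\le C\int_Q\mathsf M\psi$. By duality and the maximal theorem,
\[
\Big\|\sum_Qa_Q\chi_{3Q}\Big\|_{L^q}\le C\Big\|\sum_Qa_Q\chi_Q\Big\|_{L^q}.
\]
Apply the inequality $(\sum_ia_i)^q\le q\sum_ia_i(\sum_{j\le i}a_j)^{q-1}$ along the decreasing chain of cubes containing a point. This gives
\begin{align*}
\int\Big(\sum_Qa_Q\chi_Q\Big)^q&\le q\sum_Qa_Q|Q|\Big(\sum_{Q'\supset Q}a_{Q'}\Big)^{q-1}\\
&=q\sum_Pc_P\sum_{Q\supset P}r_Q^{n-1-\delta}\Big(\sum_{Q'\supset Q}a_{Q'}\Big)^{q-1}.
\end{align*}
For $Q\supset P$, \eqref{packing} and \eqref{principal} bound the innermost sum by $CH_P(r_P/r_Q)^\theta$. Since $\theta(q-1)>n-1-\delta$, the whole expression is at most
\[
C\sum_Pc_PH_P^{q-1}r_P^{n-1-\delta}=C\sum_PH_P^q|P|.
\]
Along strictly nested principal cubes, $H_P$ grows by a factor of at least $2^\theta$ at each step. Hence $\sum_PH_P^q\chi_P\le C\big(\mathsf M(|D^2h_0|^t)\big)^{q/t}$. The integral of this function is at most $C$, because $q>t$. So the series for $k$ converges in $W^{2,q}_{\rm loc}$, with a universal bound on each fixed ball.

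\emph{Step 5: conclusion.}
By \eqref{profile} and \eqref{gradh0}, we have $\Mm(D^2k)\ge0$ and, for $|e'-e|\le c_0$,
\[
Dk\cdot e'\ge c\sum_Pr_PH_P\chi_P\ge c'|Dh_0|\quad\text{a.e.}
\]
Let $\zeta\ge0$ be a cutoff that equals $1$ near $3Q_0$ and is supported in a ball $B_R$, $R=R(n)$. Then $h=h_0+2\zeta k/c'$ has the stated properties.
\end{proof}

We need a version in which the direction turns around a vertex.

\begin{cor}\label{vertex}
Let $q_*<q<\infty$, $z\in\R^n$ and $d(x)=|x-z|$. Let $e(x)$ be either a constant unit vector or $(z-x)/d(x)$. Suppose that $G\ge0$ and $\av{d\,G}{q,B_\rho(z)}\le\eta$ for $0<\rho\le6$. Then there is $h\in C(\R^n)\cap W^{2,q}_{\rm loc}(\R^n\setminus\{z\})$ such that $|h|\le C\eta$ and, a.e.\ in $B_3(z)$,
\[
\Mm(D^2h)\ge G-\frac{C\eta}{d},\qquad Dh(x)\cdot e'\ge-C\eta\quad\text{if }|e'-e(x)|\le\frac{c_0}2.
\]
If $q>n$, then also $|Dh|\le C\eta$.
\end{cor}

\begin{proof}
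Cover $B_3(z)\setminus\{z\}$ by balls $B_{r_j}(x_j)$ with centers in this set and radii $r_j=c_0d(x_j)/(10R)$, so that the balls $B_{Rr_j}(x_j)$ have bounded overlap. On $B_{Rr_j}(x_j)$, the function $d$ is comparable to $r_j$ and $|e(x)-e(x_j)|\le c_0/2$. Moreover $\av G{q,B_{r_j}(x_j)}\le C\eta/r_j$.

After rescaling, Lemma \ref{onesided} with the direction $e(x_j)$ gives a function $h_j$ supported in $B_{Rr_j}(x_j)$. It satisfies
\[
|h_j|\le C\eta r_j,\qquad\Mm(D^2h_j)\ge G\chi_{B_{r_j}(x_j)}-C\eta/r_j,
\]
and $Dh_j\cdot e'\ge-C\eta$ for $|e'-e(x_j)|\le c_0$. If $q>n$, the Sobolev embedding also gives $|Dh_j|\le C\eta$. Put $h=\sum_jh_j$. The sum is locally finite away from $z$, and it is continuous at $z$ because $|h|\le C\eta d$.
\end{proof}

\section{Proof of Theorem \ref{main} and of its companions}\label{sec3}

We first prove two lemmas, valid in each of the three settings of Definition \ref{class}. In the first one the test function has a vertex, placed where the supersolution is large. This device comes from \cite{IS16}.

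\begin{lem}[{\bf Measure estimate}]\label{measure}
There are universal constants $M>1$ and $\mu,\eps_0\in(0,1)$ with the following property. If $0\le v\in C(B_4)$, $v\in\cS_{\eps_0}(\{v<M\})$ and $|\{v<M\}\cap B_1|\le\mu|B_1|$, then $v>1$ in $B_1$.
\end{lem}

\begin{proof}
Define $\kappa$ by $\lambda\kappa=1+2(n-1)\Lambda$, and put
\[
L_0=4e^{3\kappa},\qquad L_1=(L_0+2)L_0,\qquad M=3L_1.
\]
Let $E=\{v<M\}\cap B_1$. By the weak type inequality there is $z\in B_{1/2}$ with $\mathsf M\chi_E(z)\le C\mu$. In setting (A) we require in addition that $\mathsf M(g^s)(z)\le C\eps_0^s$. If $\mu$ is small, then $z$ is not in the open set $E$, so $v(z)\ge M$. We work in $B_3(z)\Subset B_4$ and write $d=|x-z|$.

\emph{Step 1: the radial part.}
Let $\psi=\frac4\kappa(e^{\kappa(3-d)}-1)$. Then $\psi=0$ on $\partial B_3(z)$ and $4\le|D\psi|\le L_0$. In particular $\psi\ge6$ in $B_1$. Also
\[
\Mm(D^2\psi)=|D\psi|\big(\lambda\kappa-(n-1)\Lambda/d\big).
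\]
If $|p|\ge2L_0+4$, set $\varphi_0=\psi$ and $e(x)=p/|p|$. Otherwise set $\varphi_0=(L_0+2)\psi$ and $e(x)=(z-x)/d$. In both cases $|D\varphi_0|\le L_1$, $\varphi_0\le M$ and
\begin{equation}\label{slope}
(D\varphi_0(x)+p)\cdot e(x)\ge\max\{1,|p|/2\}+2.
\end{equation}
Furthermore, $\Mm(D^2\varphi_0)\ge2/d$ for $d\ge1/2$, and $\Mm(D^2\varphi_0)\ge-(n-1)\Lambda L_1/d$ for all $d\in(0,3)$.

\emph{Step 2: correcting on $E$.}
Apply Corollary \ref{vertex} with the exponent $\bar s=\max\{2n,s\}$ and with $G=(2+(n-1)\Lambda L_1)\chi_E/d$. We may take $\eta=C\mu^{1/\bar s}$. Note that $\{v<M\}\cap B_{1/2}(z)\subset E$. For small $\mu$, the resulting function $h_1$ satisfies $|h_1|+|Dh_1|\le1/2$ and
\begin{equation}\label{h1}
\Mm(D^2(\varphi_0+h_1))\ge1/d\quad\text{a.e.\ in }\{v<M\}\cap B_3(z).
\end{equation}

\emph{Step 3: correcting the source.}
For small $\eps_0$ we construct a continuous function $h_2$, of class $W^{2,s}_{\rm loc}$ away from $z$, such that $|h_2|\le1/2$ and
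\begin{equation}\label{h2}
\Mm(D^2h_2)\ge g+2b\,(L_1+\tfrac12+|Dh_2|)-\frac1{2d}\quad\text{a.e.\ in }B_3(z).
\end{equation}
In settings (A) and (B) it will also satisfy $Dh_2(x)\cdot e'\ge-1/2$ for all unit vectors $e'$ within a universal distance of $e(x)$.

In setting (A), use Corollary \ref{vertex} with $G=g$ and $\eta=C\eps_0$.

In setting (B), apply Lemma \ref{lip} to $g+2(L_1+1)b$. For small $\eps_0$ it gives $|h_2|+|Dh_2|\le1/2$, and \eqref{h2} follows.

In setting (C), use Theorem \ref{linear}(2) to solve successively in $B_4$
\[
\Mm(D^2w_0)=g+2(L_1+1)b,\qquad\Mm(D^2w_{i+1})=2b|Dw_i|.
\]
Since $s<n$, the H\"older and Sobolev inequalities give
\[
\|w_{i+1}\|_{W^{2,s}}\le C\|b\|_{L^n}\|w_i\|_{W^{2,s}}\le\tfrac12\|w_i\|_{W^{2,s}}.
\]
Then $h_2=\sum_iw_i$ satisfies \eqref{h2}, and $|h_2|\le C\eps_0$.

\emph{Step 4: touching.}
Let $\varphi=\varphi_0+h_1+h_2$, and suppose that $v\le1$ at some point of $B_1$. At that point $v-\varphi\le-4$, whereas $v-\varphi\ge-1$ on $\partial B_3(z)$. So $v-\varphi$ has an interior minimum at some $\bar x$, and $v(\bar x)\le\varphi(\bar x)-4<M$. In particular $\bar x\ne z$, and $\varphi$ is of class $W^{2,s}$ near $\bar x$.

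By \eqref{h1} and \eqref{h2}, condition \eqref{T1} holds near $\bar x$ with $\eta=1/6$. In settings (A) and (B), condition \eqref{T2} holds near $\bar x$ with $e=e(\bar x)$. This follows from \eqref{slope}, the continuity of $D\varphi_0$, and the bounds for $Dh_1$ and $Dh_2$. We have contradicted Definition \ref{class}.
\end{proof}

From here we follow the scheme of Krylov and Safonov, as in \cite{CC,IS16}.

\begin{lem}[{\bf Harnack inequality}]\label{harnack}
Let $0\le v\in\cS_{\eps_0}(B_4)$ and $v(0)\le1$. There are universal constants $C,\epsilon>0$ such that:
\begin{enumerate}
\item $|\{v>t\}\cap B_1|\le Ct^{-\epsilon}$ for all $t>0$;
\item if in addition $-v\in\cS_{\eps_0}(\{v>1\})$, then $v\le C$ in $B_{1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k\ge0$ let $A_k=\{v>M^k\}\cap B_1$. Lemma \ref{measure} gives $|A_1|\le(1-\mu)|B_1|$. Suppose that a ball $B=B_r(y)\subset B_1$ satisfies $|A_{k+1}\cap B|>(1-\mu)|B|$. By \eqref{scale}, Lemma \ref{measure} applies to $M^{-k}v(y+r\,\cdot)$ and shows that $B\subset A_k$. Lemma \ref{ink} now gives $|A_{k+1}|\le(1-c\mu)|A_k|$, and (1) follows.

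(2) Let $T=\max_{\overline{B_1}}(1-|x|)^{n/\epsilon}v(x)$ be attained at $y$. We may assume $T\ge2M$. Put
\[
m=v(y)\ge T,\qquad d=1-|y|,\qquad\kappa=\frac1{2M}.
\]
Define $\theta\in(0,1)$ by $(1-\theta)^{-n/\epsilon}=1+\kappa$, and let $r=\theta d/4$. Then $v\le(1+\kappa)m$ in $B_{4r}(y)$. Hence
\[
w(x)=\frac{(1+\kappa)m-v(y+rx)}{\kappa m}
\]
is nonnegative in $B_4$, and $w(0)=1$. Where $w<M$ we have $v(y+rx)>m/2>1$. Since $\kappa m\ge1$, \eqref{scale} shows that $w\in\cS_{\eps_0}(\{w<M\})$. By Lemma \ref{measure} and part (1),
\[
\mu|B_r|\le|\{v>m/2\}\cap B_1|\le Cm^{-\epsilon}=CT^{-\epsilon}d^n.
\]
Thus $T\le C$.
\end{proof}

\begin{proof}[{\bf Proof of Theorems \ref{main}, \ref{potential} and \ref{law}}]
Take $x_0=0$. Put $\xi=D\ell$ and $f_r(x)=r|f(rx)|\chi_{B_4}(x)$. Then $\|f_r\|_{L^q}=|B_4|^{1/q}N$ and $[f_r]_q=N^*$. If $q>n$, then $N^*\le CN$ and Theorem \ref{main} follows from Theorem \ref{potential}. So in Theorem \ref{main} we assume $q\le n$. From now on $N$ stands for whichever of the two quantities is being used, and
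\[
t_*=N\big(|\xi|+N^{\frac1{1+\gamma}}\big)^{-\gamma}.
\]

Let $\omega\ge0$, let $t>0$ be as specified below, and let $C_0\ge1$ be a large universal constant. Set
\begin{equation}\label{vdef}
m=2\omega+C_0rt,\qquad v(x)=\frac{u(rx)-\ell(rx)+\omega}m.
\end{equation}
We claim that
\begin{equation}\label{claim}
v\in\cS_{\eps_0}(B_4),\qquad-v\in\cS_{\eps_0}\big(\{x\in B_4:u(rx)>\phi(rx)\}\big).
\end{equation}
We check the first assertion. The second follows in the same way from the second inequality in \eqref{extremal}, with $-p$ in place of $p$. The computations below are performed on test functions. For solutions in sense (2) of Definition \ref{sol}, they exclude \eqref{T1}--\eqref{T2} directly. For solutions in sense (1), we then apply Lemma \ref{moll}.

\emph{Degenerate laws.}
Let $t$ be as in Theorem \ref{law}. Put $\sigma_0=\sigma(\max\{t,|\xi|/2\})$ and $p=r\xi/m$. Then $Du=\frac mr(Dv+p)$ and $D^2u=\frac m{r^2}D^2v$. Where $|Dv+p|\ge\max\{1,|p|/2\}$ we have $\sigma(|Du|)\ge\sigma_0>0$, and hence
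\[
\Mm(D^2v)\le g:=\frac{f_r}{C_0t\sigma_0}.
\]
The relevant norm of $g$ is at most $C/C_0$. This gives \eqref{claim} in setting (A) or (B), with $b=0$.

If $\sigma(t)=t^\gamma$ with $\gamma>0$, every $t>4^\gamma t_*$ is admissible. Indeed, if $|\xi|^{1+\gamma}>N$, then $t(|\xi|/2)^\gamma>N$. Otherwise $t^{1+\gamma}>N$.

\emph{The case $\gamma=-a\in(-1,0]$.}
We may assume $f_r>0$ in $B_4$, by adding to $|f|$ a constant that tends to zero at the end. Take $t=t_*$, so that $t\ge\max\{N|\xi|^a,N^{1/(1-a)}\}$. For any value of the gradient,
\[
\Mm(D^2v)\le f_r\Big(\frac rm|\xi|^a+\Big(\frac rm\Big)^{1-a}|Dv|^a\Big)\le g_1(1+|Dv|^a),
\]
where $g_1=C_0^{a-1}f_r/N$. The relevant norm of $g_1$ is at most $CC_0^{a-1}$.

For Theorem \ref{potential}, use setting (B) with $p=0$, $g=2g_1$ and $b=g_1$.

For Theorem \ref{main}, let $\nu=\frac{1-aq/n}{1-a}\ge1$. The inequality $X^aY^{1-a}\le X+Y$ gives
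\[
g_1|Dv|^a\le g_1^{q/n}|Dv|+g_1^\nu.
\]
Condition \eqref{sdef} says exactly that $s\nu\le q$. Hence $b=g_1^{q/n}$ is small in $L^n$ and $g=g_1+g_1^\nu$ is small in $L^s$ when $C_0$ is large. This gives \eqref{claim} in setting (C).

\emph{Conclusion.}
Choose $\omega=\sup_{B_{4r}}|\phi-\ell|$. Since $u\ge\phi$ and $u(0)=\phi(0)$, we have $v\ge0$ and $v(0)\le1$. If $v(x)>1$, then $u(rx)>\ell(rx)+\omega\ge\phi(rx)$. So \eqref{claim} and Lemma \ref{harnack}(2) give $0\le v\le C$ in $B_{1/2}$. That is,
\[
|u-\ell|\le C(\omega+rt)\quad\text{in }B_{r/2}.
\]
This is Theorem \ref{law}, and it is \eqref{est} when $\gamma\le0$. For $\gamma>0$, let $t$ decrease to $4^\gamma t_*$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{c1a}}]
Let $x_0=0$ and $\ell=\ell_0$. Let $\Theta$ be the minimum (the maximum, if $\gamma<0$) of $(Ar^\vartheta)^{1/(1+\gamma)}$ and $Ar^\vartheta|D\ell|^{-\gamma}$. At each radius $\rho\le16r$, condition \eqref{morrey} gives $N^*\le A\rho^\vartheta/\vartheta$, and hence $t_*\le C\Theta$.

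We first bound $\phi-\ell$ from above. Define $v$ and $m$ by \eqref{vdef} at the radius $16r$, with $\omega=L(64r)^{1+\beta}$. By \eqref{semi}, $v\ge0$ and $v(0)\le1$. By \eqref{claim}, Lemma \ref{harnack}(1) applies to $v$.

Let $y\in B_{8r}$. On at least half of $B_{8r}(y)$, the affine function $\ell_y-\ell$ is not smaller than its value $(\phi-\ell)(y)$ at the center. On that half, \eqref{semi} gives $u-\ell+\omega\ge(\phi-\ell)(y)$. Lemma \ref{harnack}(1) therefore yields $(\phi-\ell)(y)\le Cm$. Together with \eqref{semi}, this shows that
\[
\sup_{B_{8r}}|\phi-\ell|\le C(Lr^{1+\beta}+r\Theta).
\]
Theorem \ref{potential}, at the radius $2r$, gives the same bound for $\sup_{B_r}|u-\ell|$. The bound is $o(r)$, so $Du(0)=D\ell$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{low}}]
We have $N=Cr^{1-n/q}\|f\|_{L^q(B_{4r}(x_0))}$. If $q=n$, then $N\to0$ as $r\to0$. Taking for $\ell$ the tangent plane of $\phi$ makes the right-hand side of \eqref{est} equal to $o(r)$. If $q<n$, take $\ell\equiv\phi(x_0)$. The right-hand side of \eqref{est} is then $O(r^\beta+rN^{1/(1+\gamma)})$.
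\end{proof}

\subsection{Examples}\label{examples}

We now justify Remark \ref{opt}. In all the examples $f$ is continuous and the origin is a free boundary point.

\begin{example}[{\bf Both terms of \eqref{est} are attained}]
Let $F(X)=\operatorname{tr}X$, $f\equiv A>0$ and $\phi=\ell=\xi x_1$ with $\xi\ge0$. Then
\[
u(x)=\int_0^{x_1}\big(\xi^{1+\gamma}+(1+\gamma)A\rho^+\big)^{\frac1{1+\gamma}}\,d\rho
\]
solves \eqref{prob}. Here $N=Ar$. The two sides of \eqref{est} are comparable for all $\xi$, $A$ and $r$.

Next let $f=0$ and $\phi=-|x_1|^{1+\beta}$. The concave function $u=-(x_1^-)^{1+\beta}$ solves \eqref{prob}. With $\ell=0$, both sides of \eqref{est} are comparable to $r^{1+\beta}$.
\end{example}

\begin{example}[{\bf Concentrated sources}]
Fix $\kappa\ge0$. Let $W_0$ be smooth and positive on $[0,\infty)$, constant near $0$, and equal to $\rho^{-\kappa}$ for $\rho\ge1$. For small $\eta>0$ put $W(\rho)=\eta^{-\kappa}W_0(\rho/\eta)$ and
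\[
u(x)=\int_0^{|x|}(\rho W(\rho))^{\frac1{1+\gamma}}\,d\rho.
\]
The eigenvalues of $|Du|^\gamma D^2u$ are $W$, with multiplicity $n-1$, and $(W+\rho W')/(1+\gamma)$. So $u$ solves \eqref{prob} with $F=\Mm$, $\phi=0$ and a continuous source satisfying $|f|\le C|x|^{-\kappa}$, uniformly in $\eta$. Moreover,
\[
u\ge c|x|^{1+\frac{1-\kappa}{1+\gamma}}\quad\text{for }|x|\ge2\eta.
\]
If $\kappa<n/q$, these sources are bounded in $L^q_{\rm loc}$. If also $\kappa<1$, they satisfy \eqref{morrey} with $\vartheta=1-\kappa$. Letting $\eta\to0$, we see that the exponents coming from the source in Corollaries \ref{c1a} and \ref{low} cannot be raised in a uniform estimate.

Now take $\kappa=1+(1+\gamma)\tau$, which gives Pucci's radial profile \cite{Pu}. Then $f$ vanishes outside $B_\eta$, and $\|f\|_{L^q}\le C\eta^{n/q-\kappa}$. Hence Theorem \ref{main} fails when $n/q-1>(1+\gamma)\tau$.
\end{example}

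\begin{example}[{\bf Finely distributed sources}]
Suppose that $n/q-1>\tau$, and let $\eta\in(0,1)$. Consider a radial function $V$ with $V'(\rho)=\rho W(\rho)$, where
\[
W(\rho)=\min\{\eps^{-1-\tau},\max\{1,\rho^{-1-\tau}\}\}.
\]
Then $\Mm(D^2V)=0$ for $\eps<\rho<1$, and $\int_{B_1}|\Mm(D^2V)|^q\le C\eps^{n-(1+\tau)q}$. Take $\eps$ small, smooth $W$, and rescale slightly. This produces $\psi\in C_c^\infty(B_1)$ with
\[
\int_{B_1}|\Mm(I+D^2\psi)|^q\le\eta.
\]
In $\Omega=B_5$, let $\phi=\ell=10x_1$ and
\[
u=\ell+\frac{|x|^2}2+\sum_ir_i^2\,\psi\Big(\frac{x-x_i}{r_i}\Big),
\]
where the $B_{r_i}(x_i)$ are finitely many disjoint balls in $B_4\setminus\{0\}$. If all the ratios $r_i/|x_i|$ are small, then $u-\phi\ge|x|^2/4$ and $4\le|Du|\le16$. Thus $u$ is a smooth solution of \eqref{prob} with $F=\Mm$. Its source satisfies $|f|\le C_\eta$, where $C_\eta\ge1$ does not depend on the balls.

Let $\rho_0=\eta/C_\eta$. By the Vitali covering theorem we can choose the balls with $r_i\le\rho_0$, so that they cover $B_4$ up to measure $\eta\rho_0^n$. Then $\av{f\chi_{B_4}}{q,B_\rho(y)}\le C\eta^{1/q}$ for all $y$ and all $\rho\ge\rho_0$. At $r=1$ we get $N+N^*\le C\eta^{1/q}$, while the left-hand side of \eqref{est} is at least $1/16$. So both Theorem \ref{main} and Theorem \ref{potential} fail for such $q$, whatever the value of $\gamma$.
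\end{example}

\section{Appendix}

The following known results were used above.

\begin{thm}[{\bf Uniformly elliptic $L^s$ theory}, \cite{FS,Esc}, {\cite[Section 3]{CCKS}}]\label{linear}
There is a number in $[n/2,n)$, depending only on $n$ and $\Lambda/\lambda$, such that the following hold for every larger finite exponent $s$.
\begin{enumerate}
\item If $h\in W^{2,s}_{\rm loc}(B_\rho)\cap C(\overline{B_\rho})$ and $\Mp(D^2h)\ge-g$ a.e., then
\[
\sup_{B_\rho}h\le\sup_{\partial B_\rho}h+C\rho^2\av g{s,B_\rho}.
\]
\item For each $g\in L^s(B_R)$ there is $h\in W^{2,s}(B_R)$ with $\Mm(D^2h)=g$ a.e.\ and $\|h\|_{W^{2,s}(B_R)}\le C_R\|g\|_{L^s(B_R)}$.
\end{enumerate}
\end{thm}

We denote by $q_0$ the least such number. To obtain (2) in this form, extend $g$ by zero, solve the Dirichlet problem in $B_{2R}$ with zero data, and use the interior estimate.

\begin{thm}[{\bf Evans--Krylov}, {\cite[Chapters 6 and 9]{CC}}]\label{EK}
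For continuous boundary values, the equation $\Mm(D^2w)=0$ has a solution $w\in C^2(B_\rho)\cap C(\overline{B_\rho})$. It satisfies
\[
\rho|Dw|+\rho^2|D^2w|\le C\sup_{B_\rho}|w|\quad\text{in }B_{\rho/2}.
\]
\end{thm}

By Theorem \ref{linear}(1), every $W^{2,s}$ solution with $s>q_0$ coincides locally with such a function $w$.

\begin{lem}[{\bf Growing ink spots}, {\cite[Lemma 2.1]{IS16}}]\label{ink}
Let $E\subset E'\subset B_1$ be open sets, let $\mu\in(0,1)$, and let $|E|\le(1-\mu)|B_1|$. Suppose that $E'$ contains every ball $B\subset B_1$ with $|E\cap B|>(1-\mu)|B|$. Then $|E|\le(1-c\mu)|E'|$, where $c=c(n)>0$.
\end{lem}

\end{document}
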